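\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Opn}{\mathscr{O}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\ad}{\mathrm{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\title{On Short Proofs that Uniformity\\ Does Not Imply the Sheaf Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Mihara's theorem that a certain strongly uniform affinoid ring is not sheafy. We also construct a non-sheafy uniform algebra in three variables over an arbitrary non-archimedean field. Its uniformity is automatic, and the failure of the sheaf condition is checked in a few lines, for the Berkovich spectrum and the adic spectrum at once. We close with a compact form of the proof that local uniformity implies the sheaf condition.
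\end{abstract}

\tableofcontents

\section{Introduction}

We fix a field $k$, complete for a non-trivial non-archimedean absolute value, and an element $\varpi \in k$ with $0 < |\varpi| < 1$. By an affinoid ring we mean a Huber pair $(\A,\A^+)$ in which $\A$ is a Banach $k$-algebra. It is called {\it sheafy} if the structure presheaf $\Opn$ of $\Spa(\A,\A^+)$ is a sheaf. It is called {\it uniform} if the ring $\A^{\circ}$ of power-bounded elements is bounded, {\it strongly uniform} if moreover $\A^+ = \A^{\circ}$, and {\it locally uniform} (or stably uniform) if all of its rational localisations are uniform. Mihara, and independently Buzzard and Verberkmoes, proved the following.

\begin{thm}[\cite{Mih} Theorem 5.9, \cite{BV} Theorem 7]
\label{known positive}
An affinoid ring is sheafy as soon as it is locally uniform.
\end{thm}

\begin{thm}[\cite{Mih} Theorem 5.6, \cite{BV} \S 4.6]
\label{known negative}
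There is a strongly uniform affinoid ring which is not sheafy.
\end{thm}

The second is the main result of \cite{Mih}. There it is stated for a specific infinite product of Banach algebras, under the assumption that $|k|$ is dense in $[0,\infty)$. The proof determines a rational localisation and the norms of its monomials, compares the localisation of the product with the product of the localisations, and shows by a long estimate that an explicit pair of sections cannot be glued. The shortest earlier proof known to us is that of \cite{BV}, which treats a different ring over any $k$. That ring has four variables and a topology given by a piecewise linear weight on monomials, and its uniformity is verified by locating the power-bounded elements through a grading. We consider two questions.

\begin{qst}
\label{question 1}
Is there an example for Theorem \ref{known negative} which needs neither weights nor a computation of power-bounded elements?
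\end{qst}

\begin{qst}
\label{question 2}
Can Mihara's own ring be treated without computing any localisation?
\end{qst}

Both answers are yes. For Question \ref{question 1}, we complete $k[x,\ y,\ z/y^n,\ yz/x^n \mid n \in \N]$ for the Gauss norm. On the rational domain $|x| \leq |\varpi|$, the section $z$ is non-zero but locally zero (Theorem \ref{three variables}). This proves Theorem \ref{known negative} over every $k$ (Theorem \ref{existence}), together with its analogue for Berkovich spectra (Corollary \ref{Berkovich}). For Question \ref{question 2}, we prove Mihara's statement, for all of his parameters, from two elementary inequalities and the open mapping theorem (Theorem \ref{main}). The two proofs are independent of each other, and no result of \cite{Mih} or \cite{BV} is used.

\vspace{0.2in}
Several of the ideas have earlier sources. Nilpotent sections which vanish locally go back to Rost (\cite{Hub2}, end of \S 1). The plan of letting such a section appear only after a rational localisation of a uniform monomial algebra is that of \cite{BV}. Modulo $x$, our algebra is essentially the non-reduced example of Gabber and Ramero (\cite{GR} Example 15.5.47); our contribution is to lift it to a domain with multiplicative norm by means of a single further variable. In Theorem \ref{main}, the ring and the shape of the covering are Mihara's, and the use of the open mapping theorem to turn exactness into boundedness occurs in \cite{BV} Lemma 2. Our contribution there is to test boundedness on multiples of the idempotents of the product, which vanish on one member of the covering, and to bound them from below by a linear functional. Finally, \S \ref{Affirmative} proves Theorem \ref{known positive} for completeness. It is a condensed form of the known argument, and nothing else depends on it.

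\section{Preliminaries}

\subsection{Banach Algebras}

We let $\N$ contain $0$. Algebras are commutative and unital, and norms are ultrametric and submultiplicative. A Banach $k$-algebra $\A$ is {\it uniform} if $\|a^2\| = \|a\|^2$ for all $a \in \A$. In that case $\A^{\circ}$ is the closed unit ball, so that $\A^{\ad} := (\A,\A^{\circ})$ is a strongly uniform affinoid ring. Gauss norms on algebras of convergent power series or Laurent series are multiplicative, and hence all closed subalgebras of these algebras are uniform. We write $\prod_{n \in \N} \A$ for the algebra of bounded sequences in $\A$ with the supremum norm. It is uniform if $\A$ is.

\begin{lmm}
\label{zero}
Let $s$ and $u$ be elements of a Banach $k$-algebra, with $u$ power-bounded. If $s = u^i s_i$ for all $i \in \N$, where $s_i \to 0$, then $s = 0$.
\end{lmm}

\begin{proof}
We have $\|s\| \leq (\sup_j \|u^j\|)\, \|s_i\| \to 0$.
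\end{proof}

\subsection{Rational Localisations}

Let $(\A,\A^+)$ be an affinoid ring, and $\A_0 \subset \A$ an open bounded subring containing $\varpi$, for instance the closed unit ball. If $f_0,\ldots,f_n$ generate the unit ideal, then $W = \{ |f_1|,\ldots,|f_n| \leq |f_0| \}$ is a {\it rational domain}. By definition (\cite{Hub2} \S 1), $\Opn(W)$ is the separated completion of $\A[1/f_0]$ with respect to the subgroups $\varpi^m \A_0[f_1/f_0,\ldots,f_n/f_0]$. It is the universal Banach algebra over $\A$ in which $f_0$ is invertible and every $f_i/f_0$ is power-bounded.

\vspace{0.2in}
For $f,g \in \A$, the rational domain $\{|f| \leq 1\}$ is covered by its two parts on which $|g| \leq 1$ and $|g| \geq 1$. If $(\A,\A^+)$ is sheafy, then the corresponding sequence of Banach spaces and bounded maps
\begin{equation}
\label{sequence}
  0 \to \A\{f\} \to \A\{f,g\} \times \A\{f,g^{-1}\} \to \A\{f,g,g^{-1}\}
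\end{equation}
is exact. Here the braces list the elements which have been made power-bounded. The first term $\A\{f\}$ is the separated completion of $\A$ for the seminorm
\[
  \|a\|_f := \inf \Bigl\{ \max_h \|a_h\| \Bigm| a = \sum_{h=0}^{N} a_h f^h,\ N \in \N,\ a_h \in \A \Bigr\}.
\]

\begin{lmm}
\label{functional}
Let $\lambda \colon \A \to k$ be a $k$-linear map, $C > 0$, and $c \in k$ with $|c| \leq 1$. If $|\lambda(a)| \leq C \|a\|$ and $\lambda(fa) = c \lambda(a)$ for all $a \in \A$, then $|\lambda(a)| \leq C \|a\|_f$ for all $a \in \A$.
\end{lmm}

\begin{proof}
If $a = \sum_h a_h f^h$, then $|\lambda(a)| = |\sum_h c^h \lambda(a_h)| \leq C \max_h \|a_h\|$.
\end{proof}

\section{The Sheaf Condition for Berkovich Spectra}

Let $k\{x^{\pm 1},y^{\pm 1},z\}$ be the completion of $k[x^{\pm 1},y^{\pm 1},z]$ for the Gauss norm, in which every monomial has norm $1$. We denote by $\RR$ its closed $k$-subalgebra generated by
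\[
  x, \qquad y, \qquad z/y^n, \qquad yz/x^n \qquad (n \in \N).
\]
Its norm is multiplicative, and so $\RR$ is uniform.

\begin{thm}
\label{three variables}
Put $f := x/\varpi$ and $g := y/\varpi$. The element $z$ is non-zero in $\RR\{f\}$, and is zero in both $\RR\{f,g\}$ and $\RR\{f,g^{-1}\}$. Moreover, $z^2 = 0$ in $\RR\{f\}$.
\end{thm}

\begin{proof}
A product of generators which has degree $1$ in $z$ is of the form $x^a y^b \cdot z/y^n$ or $x^a y^b \cdot yz/x^n$ with $a,b \geq 0$, and so it is never $z/x$. Hence the functional taking the coefficient of $z$ vanishes on $x\RR$, and Lemma \ref{functional} with $C = 1$ and $c = 0$ gives $\|z\|_f \geq 1$.

Now apply Lemma \ref{zero} to the identities
\[
  z = g^n \cdot \varpi^n (z/y^n), \qquad yz = f^n \cdot \varpi^n (yz/x^n).
\]
The first gives $z = 0$ in $\RR\{f,g\}$. The second gives $yz = 0$ in $\RR\{f\}$, and hence $z = 0$ in $\RR\{f,g^{-1}\}$, where $y$ is invertible. Finally $z^2 = (yz)(z/y) = 0$ in $\RR\{f\}$.
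\end{proof}

In \cite{Mih}, a Banach $k$-algebra $\A$ is called sheafy if the algebras attached to presentations of rational domains of its Berkovich spectrum define a sheaf. To the inequalities $|f_i| \leq |f_0|$ one attaches the quotient of $\A\{T_1,\ldots,T_n\}$ by the closed ideal generated by the $f_0T_i - f_i$. This quotient has the same universal property as $\Opn(W)$. Therefore (\ref{sequence}) is also exact for a sheafy Banach $k$-algebra, and we obtain the following.

\begin{crl}
\label{Berkovich}
The uniform Banach $k$-algebra $\RR$ fails to be sheafy, and its rational localisation $\RR\{x/\varpi\}$ is not even reduced.
\end{crl}

\section{The Sheaf Condition for Adic Spectra}

We treat the two counter-examples in \S \ref{Negative}, and local uniformity in \S \ref{Affirmative}.

\subsection{Negative Facts}
\label{Negative}

In both theorems of this subsection, $\Opn$ is not even a sheaf of Abelian groups.

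\begin{thm}
\label{existence}
Over every $k$, the strongly uniform affinoid ring $\RR^{\ad}$ is neither sheafy nor locally uniform.
\end{thm}

\begin{proof}
By Theorem \ref{three variables}, the sequence (\ref{sequence}) is not exact at $\RR\{f\}$, and $\RR\{f\}^{\circ}$ contains the unbounded line $kz$.
\end{proof}

We turn to the main theorem in the form stated in \cite{Mih}. Let $r > 1$, and let $(a_i)_{i \in \N}$ be positive integers with
\[
  a_0 = a_1 = 1, \qquad a_i \to \infty, \qquad a_i/i \to 0.
\]
Mihara also asks that the sequence increase, which we do not need. Let $k\{r^{-1}X,U\}$ be the completion of $k[X,U]$ for the Gauss norm with $\|X\| = r$ and $\|U\| = 1$, and let $\A$ be its closed $k$-subalgebra generated by the monomials $U^iX^{a_i}$ for $i \in \N$. This is the algebra written $k\{r^{-a_i}U^iX^{a_i} \mid i \in \N\}$ in \cite{Mih}. Put $\B := \prod_{n \in \N} \A$.

\begin{thm}
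\label{main}
If $|k|$ is dense in $[0,\infty)$, then the strongly uniform affinoid ring $\B^{\ad}$ is not sheafy.
\end{thm}

\begin{proof}
Embed $\A$ diagonally in $\B$, put $t := UX$, and let $e_n \in \B$ be the idempotent of the $n$-th factor. Let $b_n$ be the least $j$ for which $U^nX^j$ is a product of generators of $\A$. Since $1 \leq a_i \to \infty$, only finitely many such products have $X$-degree below a given bound, and so $b_n \to \infty$. We claim that the seminorm $\|\cdot\|_X$ on $\B$ satisfies
\begin{equation}
\label{estimates}
  \|t^i\|_X \leq r^{a_i} \quad (i \gg 0), \qquad\qquad \|e_n t^n\|_X \geq r^{b_n} \quad (n \in \N).
\end{equation}
The first inequality follows from $t^i = (U^iX^{a_i}) X^{i-a_i}$, as $a_i \leq i$ for large $i$. For the second, given $F \in \B$, let $c_j$ be the coefficient of $U^nX^j$ in the $n$-th entry of $F$, and put $\lambda(F) := \sum_j c_j$. We have $|c_j| \leq r^{-j}\|F\|$, and $c_j = 0$ for $j < b_n$. Thus the sum converges and $|\lambda(F)| \leq r^{-b_n}\|F\|$. As $\lambda(XF) = \lambda(F)$ and $\lambda(e_nt^n) = 1$, Lemma \ref{functional} proves the claim.

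\vspace{0.2in}
By density, choose $\pi_n \in k^{\times}$ with $|\pi_n| < 1$ and $|\pi_n|^n \geq 1/2$. Put
\[
  g := (\pi_n t)_{n \in \N} \in \B, \qquad s_n := e_n g^n = \pi_n^n e_n t^n.
\]
The sequence $(s_n)_{n \in \N}$ has three properties.
\begin{itemize}
\item[(i)] It is unbounded in $\B\{X\}$, because $\|s_n\|_X \geq r^{b_n}/2$ by (\ref{estimates}).
\item[(ii)] It is bounded in $\B\{X,g\}$, because $g$ is power-bounded there and $\|e_n\| = 1$ in $\B$.
\item[(iii)] It is zero in $\B\{X,g^{-1}\}$. Indeed, for fixed $n$ we have $\|e_ng^i\|_X \leq |\pi_n|^i r^{a_i} \to 0$ as $i \to \infty$, by (\ref{estimates}) and $a_i/i \to 0$. So $e_n = (g^{-1})^i \cdot e_ng^i$ vanishes there by Lemma \ref{zero}.
\end{itemize}
If $\B^{\ad}$ were sheafy, then by (\ref{sequence}) the map $\B\{X\} \to \B\{X,g\} \times \B\{X,g^{-1}\}$ would be injective with closed image. A bounded linear bijection between Banach spaces has a bounded inverse (\cite{BGR} \S 2.8.1), and so (ii) and (iii) would contradict (i).
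\end{proof}

We remark that the proof of (\ref{estimates}) applies to $\A$ itself, over any $k$, and gives $r^{b_n} \leq \|t^n\|_X \leq r^{a_n}$ for large $n$. The elements $\varpi t^n$ of $\A\{X\}$ are therefore topologically nilpotent and form an unbounded set. This recovers the non-uniformity of $\A\{X\}$ (\cite{Mih} Theorem 5.1).

\subsection{Affirmative Facts}
\label{Affirmative}

In this subsection $(\A,\A^+)$ is again an arbitrary affinoid ring, and $Y := \Spa(\A,\A^+)$. We use three foundational facts.
\begin{itemize}
\item[(a)] Rational domains form a basis of quasi-compact open subsets, stable under finite intersections. A rational domain $W$ is identified with $\Spa(\Opn(W),\Opn^+(W))$, compatibly with rational domains and their rings of sections (\cite{Hub1} Theorem 3.5, \cite{Hub2} Lemma 1.5).
\item[(b)] Elements of $\A$ with no common zero on $Y$ generate the unit ideal (\cite{Hub2} Lemma 1.4).
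\item[(c)] An element $a \in \A$ lies in $\A^+$ if $|a| \leq 1$ on $Y$ (\cite{Hub1} Lemma 3.3).
\end{itemize}
The next lemma and the plan of its proof are those of \cite{BV} Lemma 2 and Corollary 4.

\begin{lmm}
\label{Laurent}
If $(\A,\A^+)$ is uniform and $f \in \A$, then $0 \to \A \to \A\{f\} \times \A\{f^{-1}\} \to \A\{f,f^{-1}\} \to 0$ is exact.
\end{lmm}

\begin{proof}
By uniformity we may take $\A_0 = \A^+$. The exact sequence $0 \to \A \to \A \times \A[1/f] \to \A[1/f] \to 0$ contains the subcomplex
\[
  0 \to \A^+ \to \A^+[f] \times \A^+[1/f] \to \A^+[f,1/f] \to 0.
\]
This is clearly exact at both ends. It is exact in the middle by (c), since an $a \in \A^+[f]$ whose image lies in $\A^+[1/f]$ satisfies $|a| \leq 1$ on $Y$. Divide the first sequence by $\varpi^m$ times the second, and take the inverse limit over $m$. The transition maps are surjective, so the limit is exact.
\end{proof}

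What remains is Tate's reduction to Laurent coverings (\cite{BGR} \S 8.2.2; see also \cite{KL} \S 2.4). We arrange it so that no two coverings have to be compared.

\begin{thm}
\label{acyclicity}
Let $(\A,\A^+)$ be locally uniform. For every finite covering of a rational domain by rational domains, the augmented \v{C}ech complex of $\Opn$ is exact, and its differentials are open onto their images. In particular, $(\A,\A^+)$ is sheafy.
\end{thm}

\begin{proof}
By (a) and the open mapping theorem, it suffices to prove exactness for a covering $U_1,\ldots,U_m$ of $Y$. For a rational domain $W$, let $C(W)$ be the augmented \v{C}ech complex of the covering $(W \cap U_j)_j$ of $W$. Call $W$ {\it bad} if $C(W)$ is not exact. A bad $W$ is non-empty and is contained in no $U_j$, since otherwise $C(W)$ is contractible. For $f \in \Opn(W)$, Lemma \ref{Laurent} applied term by term gives an exact sequence of complexes
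\[
  0 \to C(W) \to C(\{|f| \leq 1\}) \times C(\{|f| \geq 1\}) \to C(\{|f| = 1\}) \to 0.
\]
Hence a bad $W$ can be shrunk to a bad rational domain on which $|f| \leq 1$ throughout or $|f| \geq 1$ throughout.

Let $W$ be bad, and $S \subset \Opn(W)$ a finite set generating the unit ideal. We claim that $W$ can be shrunk, remaining bad, so that one element of $S$ {\it dominates} $S$, that is, has the largest absolute value at every point. A relation $1 = \sum_{s \in S} u_s s$ yields a $c \in k^{\times}$ with $|c| < \max_{s \in S} |s|$ on $W$. Shrink $W$ so that each $s \in S$ satisfies $|s| \leq |c|$ throughout or $|s| \geq |c|$ throughout. Elements of the second kind exist, and they are units by (b). Shrinking with respect to their pairwise ratios proves the claim.

Suppose that $Y$ is bad. Write $U_j = \{ |s| \leq |g_j| \text{ for all } s \in S_j \}$, where the finite set $S_j$ contains $g_j$ and generates the unit ideal. By the claim there is a bad $W$ on which each $S_j$ has a dominating element $s_j$, a unit by (b). Put $h_j := g_j/s_j$. On $W$ we have $|h_j| \leq 1$, with equality exactly on $W \cap U_j$, and hence $\max_j |h_j| = 1$. By (b) the claim applies to $\{h_1,\ldots,h_m\}$. It gives a bad rational domain contained in some $U_j$, which is impossible.
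\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{Hub2}

\bibitem[BGR]{BGR} S.\ Bosch, U.\ G\"untzer, and R.\ Remmert, {\it Non-Archimedean Analysis}, Grundlehren der mathematischen Wissenschaften 261, Springer, 1984.

\bibitem[BV]{BV} K.\ Buzzard and A.\ Verberkmoes, {\it Stably Uniform Affinoids are Sheafy}, Journal f\"ur die reine und angewandte Mathematik, Volume 740, pp.\ 25--39, 2018. arXiv:1404.7020.

\bibitem[GR]{GR} O.\ Gabber and L.\ Ramero, {\it Foundations for Almost Ring Theory}, Release 7.5, arXiv:math/0409584.

\bibitem[Hub1]{Hub1} R.\ Huber, {\it Continuous Valuations}, Mathematische Zeitschrift, Volume 212, pp.\ 455--477, 1993.

\bibitem[Hub2]{Hub2} R.\ Huber, {\it A Generalization of Formal Schemes and Rigid Analytic Varieties}, Mathematische Zeitschrift, Volume 217, pp.\ 513--551, 1994.

\bibitem[KL]{KL} K.\ S.\ Kedlaya and R.\ Liu, {\it Relative $p$-adic Hodge Theory: Foundations}, Ast\'erisque 371, 2015.

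\bibitem[Mih]{Mih} T.\ Mihara, {\it On Tate's Acyclicity and Uniformity of Berkovich Spectra and Adic Spectra}, arXiv:1403.7856. The numbering differs between versions; we count the introduction as \S 1, so that ``Uniformity of Adic Spectra'' is \S 5.

\end{thebibliography}
\end{document}
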